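\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\mathbf{n}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Convergence of Neumann eigenvalues]{Convergence of Neumann Eigenvalues for Allen-Cahn Type Energies: a Sharp Criterion and the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le and Sternberg bounded the rescaled Neumann eigenvalues of the linearized Allen-Cahn operator from above by the Robin eigenvalues of the Jacobi operator of the limiting interface, and asked when asymptotic equality holds. We show that under their hypotheses it always does, in every dimension, and that the same is true for the Cahn-Hilliard and Ohta-Kawasaki energies. For Allen-Cahn critical points of bounded energy we also prove the converse: all the eigenvalues converge only if the energies converge to the energy of the interface. Finally, we show that the error is $O(\e^2)$ when the minimal interface is nondegenerate, and that this rate is optimal.
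\end{abstract}
\maketitle

\section{Introduction and Statements of the Main Results}

The stability and the Morse index of a critical point are read off from the spectrum of its second variation. For a diffuse interface model one would like to compute that spectrum from the sharp interface limit, but $\Gamma$-convergence does not by itself allow this. We study the question for the Allen-Cahn functional
\[
E_\e(u)=\int_\Omega\Big(\frac{\e|\nabla u|^2}{2}+\frac{W(u)}{\e}\Big)dx,\qquad W(u)=\frac{(1-u^2)^2}{2},
\]
and for its constrained and nonlocal versions. Here $\Omega\subset\R^N$, $N\ge2$, is a smooth bounded domain with outer normal $\nu$. The $\Gamma$-limit of $E_\e$ is $\sigma=\frac43$ times the area of the interface, and the second variation at a critical point $u_\e$ is
\[
B_\e(\psi)=\int_\Omega\Big(\e|\nabla\psi|^2+\frac{W''(u_\e)}{\e}\psi^2\Big)dx,\qquad\psi\in H^1(\Omega).
\]
Its eigenvalues $\lambda_{\e,1}\le\lambda_{\e,2}\le\cdots$ are the Neumann eigenvalues of $-\e\Delta+2\e^{-1}(3u_\e^2-1)$.

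We say that $u_0\in BV(\Omega,\{\pm1\})$ has a \emph{$C^2$ interface} if its jump set $\Gamma$ is nonempty and $\overline\Gamma$ is a compact embedded $C^2$ hypersurface whose boundary, possibly empty, is $\overline\Gamma\cap\p\Omega$. Let $\n$ be the unit normal to $\Gamma$ pointing into $\{u_0=1\}$, and let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of
\[
Q(f)=\int_\Gamma\big(|Df|^2-|A_\Gamma|^2f^2\big)-\int_{\p\Gamma}A_{\p\Omega}(\n,\n)f^2,\qquad f\in H^1(\Gamma).
\]
Here $D$ is the gradient on $\Gamma$, and $A_\Gamma$, $A_{\p\Omega}$ are second fundamental forms. The latter is nonnegative for convex $\Omega$ and acts on the parts of vectors tangent to $\p\Omega$. Thus the $\lambda_k$ are Robin eigenvalues of the Jacobi operator $-\Delta_\Gamma-|A_\Gamma|^2$.

Le and Sternberg \cite[Theorem 1.1]{LS} considered critical points $u_\e\to u_0$ such that $\Gamma$ is connected and
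\begin{equation}\label{energy}
\lim_{\e\to0}E_\e(u_\e)=\sigma\HH^{N-1}(\Gamma).
\end{equation}
Using inner variations, they proved that $\limsup_{\e\to0}\lambda_{\e,k}/\e\le\lambda_k$. Related upper bounds without boundary terms are in \cite{Le,Hi,Ga}. Equality had been obtained by Kowalczyk \cite{K} for the solutions he constructed near a nondegenerate segment in the plane, and \cite{LS} asks whether it holds in any other situation.

On closed manifolds the lower bound has since been understood. Chodosh and Mantoulidis \cite{CM} proved upper semicontinuity of index plus nullity at smooth limits of multiplicity one, and Mantoulidis \cite{Ma} proved eigenvalue lower bounds for prescribed mean curvature. Both works rest on interior second order estimates for the level sets, originating in \cite{WW}. At a Neumann boundary, Li, Parise and Sarnataro \cite{LPS} proved that the limit varifold is integral. Dey, Du, Parise and Sarnataro \cite{DDPS} recently obtained second order estimates there for stable solutions in dimensions $N\le10$, under an a priori curvature bound. They also point out that the interior estimates fail at the boundary for the nonzero level sets.

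Our first result answers the question of \cite{LS}, and shows that \eqref{energy} is exactly the right hypothesis.

\begin{thm}[Convergence of the Allen-Cahn Neumann eigenvalues]\label{main}
Let $\{u_\e\}\subset C^3(\overline\Omega)$ be a sequence of critical points of $E_\e$ with bounded energies. Suppose that $u_\e\to u_0$ in $L^1(\Omega)$, where $u_0$ has a $C^2$ interface $\Gamma$. Then
\[
\lim_{\e\to0}\frac{\lambda_{\e,k}}{\e}=\lambda_k\quad\text{for every }k
\]
if and only if \eqref{energy} holds. If \eqref{energy} fails, there are a subsequence and a number $\vartheta<1$ such that $\limsup_{\e\to0}\lambda_{\e,k}/\e\le\vartheta\lambda_k$ for all large $k$.
\end{thm}

We assume no stability, index bound, nondegeneracy, convexity or connectedness. Sequences violating \eqref{energy} do exist; see \cite{dPKW}. Sufficiency of \eqref{energy} is proved in Section \ref{limit_sec} and necessity in Section \ref{nec_sec}.

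Our second result quantifies the convergence.

\begin{thm}[The optimal rate]\label{rate}
In Theorem \ref{main}, assume \eqref{energy} and let $d_\e=\max_{\{u_\e=0\}}\dist(\cdot,\Gamma)$. Then $d_\e\to0$, and for each $k$ and all small $\e$,
\[
\Big|\frac{\lambda_{\e,k}}{\e}-\lambda_k\Big|\le C_k(\e^2+d_\e).
\]
If $\Gamma$ is nondegenerate, that is, if no $\lambda_j$ vanishes, then
\[
\Big|\frac{\lambda_{\e,k}}{\e}-\lambda_k\Big|\le C_k\e^2 .
\]
There is a nondegenerate example with $d_\e=0$ and $\lambda_{\e,1}/\e\le\lambda_1-c\e^2$ for some $c>0$.
\end{thm}

The proof is in Section \ref{rate_sec}.

We next consider the Ohta-Kawasaki functional
\[
\mathcal E_{\e,\gamma}(u)=E_\e(u)+\frac43\gamma\int_\Omega\int_\Omega G(x,y)u(x)u(y)\,dx\,dy,\qquad\gamma\ge0,
\]
where $G$ is the Neumann Green's function of $-\Delta$ with mean zero. Under a mass constraint, the case $\gamma=0$ is the Cahn-Hilliard problem. Put $v_0=\int_\Omega G(\cdot,y)u_0(y)\,dy$. The diffuse and sharp second variations are (see \cite{CS,LS}; our normal is opposite to that of \cite{LS})
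\begin{align*}
B_{\e,\gamma}(\psi)&=B_\e(\psi)+\frac83\gamma\int_\Omega\int_\Omega G(x,y)\psi(x)\psi(y),\\
Q_\gamma(f)&=Q(f)+8\gamma\int_\Gamma\int_\Gamma G(x,y)f(x)f(y)-4\gamma\int_\Gamma(\nabla v_0\cdot\n)f^2 .
\end{align*}

\begin{thm}[Convergence of the Cahn-Hilliard and Ohta-Kawasaki spectra]\label{OK}
Let $\{u_\e\}\subset C^3(\overline\Omega)$ be critical points of $\mathcal E_{\e,\gamma}$ under a fixed mass constraint, or unconstrained critical points of $E_\e$, in which case $\gamma=0$. Suppose that $u_\e\to u_0$ in $L^1(\Omega)$, that $u_0$ has a $C^2$ interface, and that \eqref{energy} holds. Let $\lambda_{\e,\gamma,k}$ and $\lambda_{\gamma,k}$ be the eigenvalues of $B_{\e,\gamma}$ and $Q_\gamma$, relative to the $L^2$ norms, on any one of the following pairs of spaces: $H^1(\Omega)$ and $H^1(\Gamma)$; their subspaces of mean zero; their subspaces of trace zero. Then:
\begin{enumerate}
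\item[(i)] $\lambda_{\e,\gamma,k}/\e\to\lambda_{\gamma,k}$ for every $k$.
\item[(ii)] Let $\psi_\e$ be an eigenfunction for $\lambda_{\e,\gamma,k}$ with $\e\int_\Omega\psi_\e^2=\sigma$. Along a subsequence, $\psi_\e\to2f\,\HH^{N-1}\lfloor\Gamma$ in $H^1(\Omega)^*$, where $f$ is an eigenfunction for $\lambda_{\gamma,k}$ with $\int_\Gamma f^2=1$.
\item[(iii)] For small $\e$, the indices and nullities satisfy
\[
\operatorname{ind}Q_\gamma\le\operatorname{ind}B_{\e,\gamma}\le\operatorname{ind}B_{\e,\gamma}+\operatorname{nul}B_{\e,\gamma}\le\operatorname{ind}Q_\gamma+\operatorname{nul}Q_\gamma .
\]
\end{enumerate}
\end{thm}

The proof is in Section \ref{limit_sec}. Since the nonlocal energy is continuous, \eqref{energy} is equivalent to the energy hypothesis of \cite[Theorem 1.2]{LS}. So (i) turns the inequalities in parts (iv) and (v) of that theorem into equalities. By (iii), strict stability of the interface passes back to $u_\e$.

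The argument needs no curvature estimate for the level sets. On functions $Y\cdot\nabla u_\e$, with $Y$ tangent to $\p\Omega$, the second variation has an exact expression in first derivatives of $u_\e$ (Section \ref{var_sec}). It is therefore enough to know that the transition layer converges in $C^1$ up to the boundary. We prove this in Section \ref{layer_sec}, starting from Wang's classification of entire solutions of unit density \cite{W}. We then split a test function, on each curve crossing the layer, into a translation mode and a remainder. Such splittings are classical \cite{dMS,Ch,K,CM}; here the mode is built from $u_\e$ itself. Necessity of \eqref{energy} comes from a comparison of Weyl asymptotics.

We do not identify the limiting spectrum when \eqref{energy} fails or when $\Gamma$ is singular. Remark \ref{saddle} shows that some regularity of $\Gamma$ is needed.

\subsection*{Notation}
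We write $u=u_\e$, and $e_\e$ for the integrand of $E_\e(u_\e)$. A quadratic form and its polarization have the same name. Constants $c,C>0$ do not depend on $\e$, which is always taken small. The volume of the unit ball of $\R^d$ is $\omega_d$. The profile $g=\tanh$ satisfies $g''=W'(g)$ and $\int g'^2=\sigma$. The operator $-\p_s^2+W''(g)=-\p_s^2+4-6\operatorname{sech}^2s$ has spectrum $\{0,3\}\cup[4,\infty)$, so
\begin{equation}\label{gap}
\int_\R\big(\phi'^2+W''(g)\phi^2\big)\ge3\int_\R\phi^2-\frac3\sigma\Big(\int_\R\phi g'\Big)^2,\qquad\phi\in H^1(\R).
\end{equation}

\section{The Second Variation along Inner Variations}\label{var_sec}

In Sections \ref{var_sec}--\ref{limit_sec} we assume the hypotheses of Theorem \ref{OK}. This section sets up coordinates near $\Gamma$ and records the identities on which the proofs rest.

\subsection{Preliminary bounds and coordinates}
The Euler-Lagrange equation is
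\begin{equation}\label{EL}
-\e\Delta u+\e^{-1}W'(u)=h\ \text{ in }\Omega,\qquad\p_\nu u=0\ \text{ on }\p\Omega .
\end{equation}
Here $h=0$ in the unconstrained case. Otherwise $h=\ell_\e-\frac83\gamma v_\e$, with $\ell_\e\in\R$ and $v_\e=\int_\Omega G(\cdot,y)u(y)\,dy$. Multiplication by $Y\cdot\nabla u$, for a $C^1$ vector field $Y$, gives
\begin{equation}\label{first}
\int_\Omega\big(e_\e\dv Y-\e\nabla u\cdot\nabla Y\,\nabla u\big)=\int_{\p\Omega}e_\e\,Y\cdot\nu-\int_\Omega h\,Y\cdot\nabla u .
\end{equation}

The energy bounds $u$ in $L^4$, hence $v_\e$ in $H^2$. Take $Y$ with compact support and $\int_\Gamma Y\cdot\n\neq0$, and integrate the last term of \eqref{first} by parts. This shows that $\ell_\e$ is bounded. The maximum principle now gives $W'(\|u\|_\infty)\le\e\|h\|_\infty\le C\e(1+\|u\|_\infty)$. With the $W^{2,p}$ estimates for $v_\e-v_0$, we get
\begin{equation}\label{bounds}
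|u|\le1+C\e,\qquad\|h\|_{C^1}\le C,\qquad\nabla h\to-\tfrac83\gamma\nabla v_0\ \text{ uniformly}.
\end{equation}
By \eqref{energy} and the $\Gamma$-liminf inequality on open subsets,
\begin{equation}\label{measure}
e_\e\,dx\rightharpoonup\sigma\HH^{N-1}\lfloor\Gamma\quad\text{as measures on }\overline\Omega .
\end{equation}

By \cite[Lemma 4.4 and Theorem 1.2(i)]{LS}, $\Gamma$ meets $\p\Omega$ orthogonally, and its mean curvature is an affine function of $\gamma v_0$, which vanishes in the unconstrained case. By Schauder theory $\overline\Gamma$ is $C^3$, and it is smooth if $\gamma=0$.

Near $\overline\Gamma$ there is a $C^2$ unit vector field $X_0$, tangent to $\p\Omega$, with $X_0=\n$ on $\Gamma$. To construct it, extend $\n$ and $\nu$ as $C^2$ fields. The function $\n\cdot\nu$ on $\p\Omega$ vanishes on $\p\Gamma$, so it has a $C^2$ extension $\alpha$ vanishing on $\Gamma$. Now normalize $\n-\alpha\nu$. When $\gamma=0$ we take $X_0$ smooth.

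The flow of $X_0$ gives coordinates $(p,t)\in\overline\Gamma\times(-t_0,t_0)$ on a neighborhood of $\overline\Gamma$ in $\overline\Omega$; compare \cite{PR}. We call this neighborhood the tube, and the curves $p=\mathrm{const}$ its fibers. The fibers over $\p\Gamma$ lie in $\p\Omega$. We write $dx=J\,dp\,dt$, where $J(p,0)=1$, and take $t_0$ so small that $\frac12\le J\le2$. Functions on $\Gamma$ are extended to be constant on fibers, and $D$ is the gradient in $p$. Fix an even cutoff $\chi\in C_c^\infty(-t_0,t_0)$, equal to $1$ for $|t|\le t_0/2$, and set
\[
X=\chi(t)X_0,\qquad w=X\cdot\nabla u=\chi u_t,\qquad S=\tfrac12(\nabla X+\nabla X^T),\qquad b=(X\cdot\nabla)X,
\]
where $(\nabla X)_{ij}=\p_jX^i$. Near $\Gamma$ we have $|X|=1$, and therefore
\begin{equation}\label{unit}
\nabla X^TX=0,\qquad2SX=b,\qquad b\cdot X=0 .
\end{equation}

\subsection{Two identities}
The first is a bilinear form of the relation between Gateaux and inner variations in \cite[Section 2]{LS}.

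\begin{lemma}\label{bilinear}
If $Y\in C^2(\overline\Omega;\R^N)$ is tangent to $\p\Omega$ and $\phi\in H^1(\Omega)$, then
\[
B_\e(Y\cdot\nabla u,\phi)=\int_\Omega\e\big[(\nabla Y+\nabla Y^T)\nabla u\cdot\nabla\phi+\phi\,\nabla u\cdot\nabla\dv Y\big]+\int_\Omega\phi\,Y\cdot\nabla h .
\]
\end{lemma}

\begin{proof}
Let $F=(\nabla Y+\nabla Y^T)\nabla u$. Differentiating \eqref{EL} along $Y$ gives
\[
\big(-\e\Delta+\e^{-1}W''(u)\big)(Y\cdot\nabla u)=-\e\dv F+\e\nabla u\cdot\nabla\dv Y+Y\cdot\nabla h .
\]
On $\p\Omega$, differentiate $\nabla u\cdot\nu=0$ along $Y$ and $Y\cdot\nu=0$ along $\nabla u$. By the symmetry of $A_{\p\Omega}$, this gives $\p_\nu(Y\cdot\nabla u)=F\cdot\nu$. The boundary terms therefore cancel when we multiply by $\phi$ and integrate by parts.
\end{proof}

For $f\in H^1(\Gamma)$ and $q\in\R^N$, define
\begin{align*}
M(q)&=-(\dv X)\,Sq\cdot q-\big((X\cdot\nabla)S\big)q\cdot q+2Sq\cdot\nabla X^Tq+(X\cdot q)(q\cdot\nabla\dv X),\\
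P_f(q)&=(X\cdot q)^2|\nabla f|^2+4f(X\cdot q)\,Sq\cdot\nabla f+f^2M(q).
\end{align*}

\begin{lemma}\label{diag}
For $f\in H^1(\Gamma)$,
\[
B_\e(fw)=\int_\Omega\e P_f(\nabla u)+\int_\Omega f^2w\,X\cdot\nabla h,\qquad\text{and}\qquad\int_\Gamma P_f(\n)=Q(f).
\]
\end{lemma}

\begin{proof}
By density we may take $f\in C^2$. We have $B_\e(fw)=\int\e w^2|\nabla f|^2+B_\e(w,f^2w)$. Apply Lemma \ref{bilinear} to the last term, and use
\[
2S\nabla u\cdot\nabla w=X\cdot\nabla(S\nabla u\cdot\nabla u)-\big((X\cdot\nabla)S\big)\nabla u\cdot\nabla u+2S\nabla u\cdot\nabla X^T\nabla u .
\]
Since $X\cdot\nu=0$ and $X\cdot\nabla f=0$, one integration by parts gives the first formula.

On $\Gamma$, \eqref{unit} and its derivative along $X$ give
\[
\big((X\cdot\nabla)S\big)\n\cdot\n=-|b|^2,\qquad\dv b=\dv_\Gamma b-|b|^2,\qquad\operatorname{tr}\big((\nabla X)^2\big)=|A_\Gamma|^2 .
\]
Hence
\begin{equation}\label{divX}
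X\cdot\nabla\dv X=\dv b-\operatorname{tr}\big((\nabla X)^2\big)=\dv_\Gamma b-|b|^2-|A_\Gamma|^2\quad\text{on }\Gamma,
\end{equation}
and $P_f(\n)=|Df|^2-|A_\Gamma|^2f^2+\dv_\Gamma(f^2b)$. The field $b$ is tangent to $\Gamma$, and the conormal of $\p\Gamma$ is $\nu$. Differentiating $X\cdot\nu=0$ along $X$ gives $b\cdot\nu=-A_{\p\Omega}(\n,\n)$ on $\p\Gamma$. The second formula follows from the divergence theorem.
\end{proof}

\section{The Transition Layer up to the Boundary}\label{layer_sec}

This section is devoted to the following description of $u$.

\begin{prop}[$C^1$ convergence of the layer]\label{layer}
The set $\{u=0\}$ is a graph $t=t_\e(p)$, with $t_\e\to0$ in $C^1(\overline\Gamma)$. Uniformly for $p\in\overline\Gamma$ and bounded $s$,
\[
u(p,t_\e(p)+\e s)\to g(s),\qquad\e\nabla u(p,t_\e(p)+\e s)\to g'(s)\n(p).
\]
Moreover,
\begin{equation}\label{decay}
|1-u^2|+\e|\nabla u|\le Ce^{-c\dist(x,\{u=0\})/\e}+C\e\|h\|_\infty\quad\text{in }\overline\Omega .
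\end{equation}
\end{prop}

\subsection{Reflection and density bounds}
Let $\hat\Omega$ be the double of $\overline\Omega$, with the smooth structure given by the normal collar of $\p\Omega$. It is a closed manifold with a Lipschitz metric. The even extension of $u$ is $C^2$, that of $h$ is Lipschitz, and \eqref{EL} holds weakly on $\hat\Omega$. By orthogonality, the double $\hat\Gamma$ of $\overline\Gamma$ is a closed $C^1$ hypersurface.

For each $x\in\hat\Omega$ choose a chart $\varphi_x:B_{r_0}\to\hat\Omega$ with $\varphi_x(0)=x$, in which the metric is Euclidean at the origin. We obtain these charts from a fixed finite atlas by affine changes of variables, so the transition maps are uniformly bounded in $C^2$. The function $U(y)=U_x(y)=u(\varphi_x(\e y))$ solves
\begin{equation}\label{stretched}
\dv(\mathsf a\nabla U)=\mathsf j\,\big(W'(U)-\e H\big)\quad\text{in }B_{r_0/\e},
\end{equation}
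where $\mathsf a(0)=I$, $\mathsf j(0)=1$, $|H|\le C$ and $|\nabla\mathsf a|+|\nabla\mathsf j|+|\nabla H|\le C\e$. In particular $U$ is bounded in $C^{1,\alpha}$ on unit balls. Put $e(U)=\frac12|\nabla U|^2+W(U)$, with the Euclidean norm. Multiplying \eqref{stretched} by $Y\cdot\nabla U$, for $Y$ with compact support, gives
\begin{equation}\label{FV}
\Big|\int\big(e(U)\dv Y-\nabla U\cdot\nabla Y\,\nabla U\big)\Big|\le C\e\int\Big[\big(|Y|+|y||\nabla Y|\big)e(U)+|\dv Y|+\e|Y|\Big].
\end{equation}
Define the density ratio
\[
\Theta(x,R)=\frac1{\sigma\omega_{N-1}R^{N-1}}\int_{B_R}e(U_x).
\]
The next proof follows the usual route through the discrepancy \cite{Mo,HT,LPS}. We give it in full because we need the sharp constant at every center, with a nonconstant $h$.

\begin{lemma}\label{density}
For each $\delta>0$ there are $\rho,R_0>0$ such that, for small $\e$, we have $\Theta(x,R)\le1+\delta$ for all $x\in\hat\Omega$ and $R_0\le R\le\rho/\e$.
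\end{lemma}

\begin{proof}
{\bf Claim 1:} $\frac12\e^2|\nabla u|^2-W(u)\le C\e^{1/4}$ in $\Omega$.

For this claim only, let $U(y)=u(\e y)$ on $\Omega/\e$. Choose $\zeta$, bounded in $C^2$, with $\p_\nu\zeta=-1$ on $\p\Omega/\e$. With $\tau=\e^{1/4}$, set
\[
P=\tfrac12|\nabla U|^2-W(U)+\tfrac\tau2U^2+C_1\e\zeta .
\]
The Neumann condition gives $\p_\nu|\nabla U|^2=O(\e)$. So $\p_\nu P<0$ for large $C_1$, and $P$ attains its maximum in the interior. Suppose $|\nabla U|^2\ge\tau$ at that point. Then $\nabla P=0$ yields $|\nabla^2U|^2\ge(W'(U)-\tau U)^2-C\e^{7/8}$, and so
\begin{align*}
0\ge\Delta P&=|\nabla^2U|^2-(W'(U)-\tau U)W'(U)+\tau|\nabla U|^2+O(\e)\\
&\ge-\tau UW'(U)+\tau^2-C\e^{7/8}.
\end{align*}
This is impossible, since $-UW'(U)=2U^2(1-U^2)\ge-C\e$. Hence $\max P\le C\tau$, which proves the claim.

\smallskip\noindent
{\bf Claim 2:} For $U=U_x$, $\xi=\frac12|\nabla U|^2-W(U)$ and $1\le R\le r_0/(2\e)$,
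\[
\int_{B_R}\xi_+\le C\big(\e^{1/16}+\e R+R^{-2}\big)\int_{B_{2R}}e(U)+C\e^2R^N .
\]

Now let $\tau=\e^{1/16}$. Where $|U|\le1-\tau$ we have $W(U)\ge\tau^2/2$, so Claim 1 gives $\xi_+\le C(\e^{1/8}+\e R)e(U)$. For the remaining set, let $T$ be the odd function equal to $-2\tau s$ on $[0,\frac12]$, to $-\tau$ on $[\frac12,1-\tau]$, and to $s-1$ for $s\ge1-\tau$. Then $W'T\ge T^2$. Test \eqref{stretched} with $\zeta^2T(U)$, where $\zeta$ is a cutoff between $B_R$ and $B_{2R}$. Absorbing the terms linear in $T(U)$ by Young's inequality, we find
\[
\int_{B_R\cap\{|U|>1-\tau\}}|\nabla U|^2\le C(\tau+R^{-2})\int_{B_{2R}}|\nabla U|^2+C\e^2R^N .
\]
This proves Claim 2.

\smallskip
In \eqref{FV} take $Y=\zeta(|y|)y$, with $\zeta$ nonincreasing and tending to the indicator of $[0,R]$. For $I(R)=\int_{B_R}e(U)$, after dropping a nonnegative term, we get
\[
(1+C\e R)RI'\ge(N-1-C\e R)I-\int_{B_R}\xi_+-C\e R^N .
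\]
By Claim 2,
\[
\p_R\Theta(x,R)\ge-C\big(\e+\e^{1/16}R^{-1}+R^{-3}\big)\Theta(x,2R)-C\e .
\]
Let $\Theta^*$ be the maximum of $\Theta(x,\cdot)$ on $[R_0,2\rho/\e]$. Integration gives
\[
\Theta^*\le\max_{[\rho/\e,\,2\rho/\e]}\Theta(x,\cdot)+C\big(\rho+\e^{1/16}|\log\e|+R_0^{-2}\big)\Theta^*+C\rho .
\]
By \eqref{measure} and the $C^1$ regularity of $\hat\Gamma$, the first term on the right is at most $1+\delta/2$, uniformly in $x$, if first $\rho$ and then $\e$ are small. The lemma follows on taking $\rho$ small and $R_0$ large.
\end{proof}

\subsection{Limits at scale $\e$}
We use the following theorem of Wang \cite[Section 11]{W}.

\begin{thm}[Entire solutions of unit density]\label{wang}
Suppose that $\Delta U=W'(U)$ in $\R^N$, $|U|\le1$, and $\limsup_{R\to\infty}R^{1-N}\int_{B_R}e(U)\le\sigma\omega_{N-1}$. Then either $U\equiv\pm1$, or $U(y)=g(\mathbf e\cdot y+s_0)$ for a unit vector $\mathbf e$ and some $s_0\in\R$.
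\end{thm}

\begin{lemma}\label{blow}
For any points $x_\e\in\hat\Omega$, a subsequence of $U_{x_\e}$ converges in $C^1_{\rm loc}$ to $\pm1$ or to some $g(\mathbf e\cdot y+s_0)$. Moreover, \eqref{decay} holds.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{density} and Theorem \ref{wang}. It implies that there is $R_1$ such that $|u|\ge\frac9{10}$ at distance at least $R_1\e$ from $\{u=0\}$. Suppose, say, that $U\ge\frac9{10}$ on a ball $B_R$. There $W'(U)=V\,(U-1)$ with $V\ge3$. For small $c$, comparison with a multiple of $e^{-cR/\sqrt N}\sum_i\cosh(cy_i)+\e\|h\|_\infty$ bounds $|U-1|$ on $B_1$. The interior gradient estimate then gives \eqref{decay}.
\end{proof}

We also need a standard Liouville property, for functions of sublinear growth.

\begin{lemma}\label{liouville}
If $\Delta Z=W''(g(y_N))Z$ in $\R^N$ and $|Z|\le C(1+|y|)^{1/2}$, then $Z$ is a constant multiple of $g'(y_N)$.
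\end{lemma}

\begin{proof}
Write $y=(y',y_N)$. The function $\int Zg'\,dy_N$ is harmonic in $y'$ and sublinear, hence constant. Subtracting a multiple of $g'$, we may assume that it vanishes. Let $\zeta=\exp(-\tau\sqrt{1+|y|^2})$. Testing the equation with $\zeta^2Z$ gives
\[
\int\big(|\nabla(\zeta Z)|^2+W''(g)\zeta^2Z^2\big)=\int|\nabla\zeta|^2Z^2\le\tau^2\int\zeta^2Z^2 .
\]
Since $|1-\zeta(y',0)/\zeta(y)|\le\tau|y_N|e^{\tau|y_N|}$, we have $(\int\zeta Zg'\,dy_N)^2\le C\tau^2\int\zeta^2Z^2\,dy_N$. For small $\tau$, \eqref{gap} now forces $Z=0$.
\end{proof}

\subsection{Control of the normal}
We bound a H\"older seminorm of the normal by a scaling argument in the manner of \cite{Si}. As in \cite{W}, the first variation makes the blow-up limit harmonic.

\begin{proof}[Proof of Proposition \ref{layer}]
Let $\ZZ=\{u=0\}\subset\hat\Omega$. By Lemma \ref{blow}, $|\nabla U_x(0)|\to1$ uniformly for $x\in\ZZ$. For such $x$, rotate the chart so that $\nabla U_x(0)$ points along $e_N$. Write $\nabla'$ for the gradient in $y'$, and set
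\[
K=K_\e=\e^{1/2}+\sup\Big\{r^{-1/2}\sup_{B_r}|\nabla'U_x|:\ x\in\ZZ,\ 1\le r\le r_0/\e\Big\}.
\]
Lemma \ref{blow} gives $K\to0$. In the variable $y$, the transition maps have second derivatives $O(\e)$. So the unit normals $n_1,n_2$ to $\{U_x=0\}$ at two points $y_1,y_2\in B_{c/\e}$ satisfy
\begin{equation}\label{holder}
\min_\pm|n_1\pm n_2|\le CK(1+|y_1-y_2|)^{1/2}.
\end{equation}

\noindent
{\bf Claim 1:} Let $L=L_\e\to\infty$, with $\e L\le1$ and $KL^{1/2}\le C$. There is $\theta>0$ such that, for all $x\in\ZZ$, the set $\{U_x=0\}\cap B_{\theta^2L}$ is given by a single graph of slope at most $1$. If also $\e L\to0$, then $L^{-1}\{U_x=0\}$ converges locally in $C^1$, with one sheet, to $\{y_N=0\}$, and $\sup_{B_L}|\nabla'U_x|\to0$.

\smallskip
By \eqref{holder}, for small $\theta$ the zero set in $B_{\theta L}$ consists of graphs of slope $O(\theta^{1/2})$. By Lemma \ref{blow}, their mutual distances tend to infinity, and each carries energy at least $\sigma-o(1)$ per unit area. If two of them met $B_{\theta^2L}$, we would have $\Theta(x,\theta L)\ge\frac32$. For small $\theta$ this contradicts Lemma \ref{density}.

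Now let $\e L\to0$. By the graph property and \eqref{holder}, a subsequence of $L^{-1}\{U_x=0\}$ converges locally in $C^1$, with one sheet, to a properly embedded $C^1$ hypersurface $\Sigma\ni0$, with normal $e_N$ at $0$. By Lemma \ref{blow}, the rescaled measures $e(U)\,dy$ and $\nabla U\otimes\nabla U\,dy$ converge to $\sigma\HH^{N-1}\lfloor\Sigma$ and $\sigma\,\n_\Sigma\otimes\n_\Sigma\,\HH^{N-1}\lfloor\Sigma$. Thus $\Sigma$ is stationary by \eqref{FV}, and $\HH^{N-1}(\Sigma\cap B_R)\le\omega_{N-1}R^{N-1}$ for all $R$ by Lemma \ref{density}. Equality then holds in the monotonicity formula, so $\Sigma$ is a cone. Being $C^1$, it is the plane $\{y_N=0\}$. The last assertion of the claim follows from Lemma \ref{blow}.

\smallskip\noindent
{\bf Claim 2:} $K\le C\e^{1/2}$.

\smallskip
Suppose instead that $K/\e^{1/2}\to\infty$ along a subsequence. Choose $x\in\ZZ$ and $r$ such that, with $U=U_x$,
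\[
\delta:=Kr^{1/2}\le2\sup_{B_r}|\nabla'U| .
\]
Then $\delta\le C$ and $\e r=o(\delta^2)$. The function $Z=\nabla'U/\delta$ satisfies
\begin{equation}\label{Z}
Z(0)=0,\qquad\sup_{B_r}|Z|\ge\tfrac12,\qquad|Z(y)|\le(1+|y|/r)^{1/2}.
\end{equation}
Differentiating \eqref{stretched} gives
\[
\dv(\mathsf a\nabla Z)-\mathsf j\,W''(U)Z=\dv F_1+F_0,\qquad|F_0|+|F_1|\le C\e/\delta\to0 .
\]
So $Z$ is locally equicontinuous wherever it is locally bounded. If $r$ stays bounded, then $Z$ converges to a multiple of $g'(y_N)$ by Lemma \ref{liouville}, and this contradicts \eqref{Z}. We may therefore assume that $r\to\infty$.

Claim 1 with $L=r$ shows that $\delta\to0$. Now take $L=\max(r,\log^2\delta)$. Then $KL^{1/2}\le\delta(1+|\log\delta|)\to0$ and $\e L=o(\delta)$. By Claim 1, in every fixed multiple of $B_L$ the zero set is a single graph $y_N=\eta(y')$, with $\eta(0)=0$ and slope tending to zero. On this graph $\p_NU\to1$ and $\nabla'U=-\p_NU\,\nabla\eta$. By \eqref{holder}, the fields $\beta_\e(x')=\delta^{-1}(\nabla\eta)(rx')$ converge locally uniformly, along a subsequence, to a gradient field $\beta$ with $|\beta(x')|\le C|x'|^{1/2}$. With $s=y_N-\eta(y')$, we have for every fixed $R$
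\begin{equation}\label{Zprofile}
Z(y)+\beta(y'/r)\,g'(s)\to0\quad\text{uniformly in }B_{Rr}.
\end{equation}
Indeed, recenter at any sequence of points of $B_{Rr}$. If $s$ stays bounded, the limit of $Z$ is a multiple of $g'$ by Lemma \ref{liouville}, and the multiple is read off on the graph. If $|s|\to\infty$, the limit is a bounded entire solution of $\Delta Z=4Z$, hence zero.

We apply \eqref{FV} to $Y=\zeta(y'/r)\zeta_0(y_N/L)e_N$. Here $\zeta\in C_c^\infty(\R^{N-1})$, and $\zeta_0\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. By \eqref{decay}, the energy on the support of $Y$ is $O(r^{N-1})$. So the right side of \eqref{FV} is $O(\e Lr^{N-2})=o(\delta r^{N-2})$. The terms on the left containing $\zeta_0'$ are $O(r^{N-1}(e^{-cL}+\e^2))$, which is also $o(\delta r^{N-2})$ by the choice of $L$. Dividing the remaining term by $\delta r^{N-2}$, we find
\[
\int_{\R^{N-1}}\nabla\zeta(x')\cdot\Big(\int\zeta_0(y_N/L)\,(Z\,\p_NU)(rx',y_N)\,dy_N\Big)dx'\to0 .
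\]
In the inner integral $|\p_NU|\le Ce^{-c|s|}+C\e$ and $|Z|\le C(1+|s|/r)^{1/2}$. Also $\e L(L/r)^{1/2}\to0$. By \eqref{Zprofile}, the inner integral therefore converges uniformly to $-\sigma\beta(x')$. Hence $\dv\beta=0$, and $\beta$ is harmonic. Its growth bound gives $\beta=0$. Then \eqref{Zprofile} contradicts \eqref{Z}, and Claim 2 is proved.

\smallskip
We can now take $L=1/\e$ in Claim 1. Together with \eqref{holder}, it shows that subsequences of $\ZZ$ converge in $C^1$, with one sheet, to closed hypersurfaces of $\hat\Omega$. By Lemma \ref{blow}, any such hypersurface is the support of the limit of $e_\e\,dx$. By \eqref{measure} it is $\hat\Gamma$. The fibers are transversal to $\hat\Gamma$, so $\{u=0\}$ is a graph as asserted. The convergence of the profile follows from Lemma \ref{blow}, its orientation being fixed by $u\to u_0$.
\end{proof}

\section{Passage to the Limit in the Second Variation}\label{limit_sec}

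We now compare $B_{\e,\gamma}$ with $Q_\gamma$ on all test functions. Each $\psi\in H^1(\Omega)$ can be written uniquely as
\begin{equation}\label{split}
\psi=fw+\phi,\qquad f\in H^1(\Gamma),\qquad\int\phi w\,dt=0\ \text{ for a.e. }p,
\end{equation}
by taking $f=\int\psi w\,dt\big/\int w^2dt$. If $\psi$ vanishes on $\p\Omega$, then $f$ vanishes on $\p\Gamma$. Put
\[
\|\phi\|_\e^2=\int_\Omega\Big(\e|\nabla\phi|^2+\frac{\phi^2}\e\Big),\qquad[\phi](p)^2=\int\Big(\e|\nabla\phi|^2+\frac{\phi^2}\e\Big)dt,\qquad\|\psi\|_*^2=\|f\|_{H^1}^2+\|\phi\|_\e^2 .
\]
By Proposition \ref{layer} and dominated convergence, for each bounded, uniformly continuous field $P$ of quadratic forms on the tube,
\begin{equation}\label{fiber}
\int\e P(\nabla u)J\,dt\to\sigma P(\n)\quad\text{uniformly on }\overline\Gamma .
\end{equation}
In particular,
\[
\mathcal T(p)^2:=\e^2+\int\e\big(|Du|^2+t^2|\nabla u|^2\big)dt\to0\quad\text{uniformly on }\overline\Gamma .
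\]

\begin{lemma}[Coercivity of the remainder]\label{coercive}
If $\int\phi w\,dt=0$ for a.e.\ $p$, then $B_\e(\phi)\ge\frac14\|\phi\|_\e^2$. The same holds if $w$ is replaced by any $\tilde w$ such that $\e\tilde w(p,t_\e(p)+\e s)\to g'(s)$ in $L^2(ds)$, uniformly in $p$.
\end{lemma}

\begin{proof}
By Proposition \ref{layer}, $w$ is one such $\tilde w$. In the variable $s=(t-t_\e)/\e$, we claim that on each fiber
\[
\int\big(\phi_s^2+(W''(u)-1)\phi^2\big)J\,ds\ge0 .
\]
Otherwise take a sequence of counterexamples with $\int\phi^2J\,ds=1$. They are bounded in $H^1$, and $W''(u)\ge2$ outside a fixed interval. So a weak limit is nonzero, is orthogonal to $g'$, and satisfies $\int(\phi_s^2+(W''(g)-1)\phi^2)\le0$. This contradicts \eqref{gap}.

Now $|\phi_t|\le|\nabla\phi|$ in the tube and $W''(u)\ge2$ outside it. Hence $B_\e(\phi)\ge\e^{-1}\int\phi^2$. Since $W''\ge-2$, it follows that $\int\e|\nabla\phi|^2\le3B_\e(\phi)$.
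\end{proof}

\begin{lemma}[The mixed term]\label{mixed}
For $f$ and $\phi$ as in \eqref{split},
\[
|B_\e(fw,\phi)|\le C\int_\Gamma\big(\mathcal T+\e^{1/2}\|\nabla h\|_\infty\big)\big(|f|+|Df|\big)[\phi].
\]
\end{lemma}

\begin{proof}
We may assume $f\in C^2$. Lemma \ref{bilinear} with $Y=fX$ gives
\begin{multline*}
B_\e(fw,\phi)=\int_\Omega\e\,(w\nabla f+2fS\nabla u)\cdot\nabla\phi+\int_\Omega\e\,(\nabla f\cdot\nabla u)\,X\cdot\nabla\phi\\
+\int_\Omega\e\,\phi\,\nabla u\cdot\nabla(f\dv X)+\int_\Omega f\phi\,X\cdot\nabla h .
\end{multline*}
The last three terms obey the stated bound by the Cauchy-Schwarz inequality on fibers. Here we use $\int\e|\nabla u|^2dt\le C$ and $|\nabla f\cdot\nabla u|\le C|Df|(|Du|+|t||\nabla u|)$. In the first term we freeze the coefficients at $t=0$. By \eqref{unit},
\[
J(w\nabla f+2fS\nabla u)\cdot\nabla\phi=w\,\big(Df+fb(p)\big)\cdot D\phi+O\big((|f|+|Df|)(|Du|+|t||\nabla u|)|\nabla\phi|\big).
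\]
The error is again admissible. Finally, differentiate $\int\phi w\,dt=0$ in $p$ and integrate by parts in $t$:
\[
\int\e w\,D\phi\,dt=-\int\e\chi\phi\,Du_t\,dt=\int\e(\chi\phi)_t\,Du\,dt=O(\mathcal T[\phi]).\qedhere
\]
\end{proof}

\begin{thm}[Comparison of the second variations]\label{compare}
Uniformly for $\psi=fw+\phi$ as in \eqref{split},
\begin{align}
\e\int_\Omega\psi^2&=\sigma\int_\Gamma f^2+o(1)\|\psi\|_*^2,\label{c1}\\
\big\|\psi-2f\,\HH^{N-1}\lfloor\Gamma\big\|_{H^1(\Omega)^*}&=o(1)\|\psi\|_*,\label{c2}\\
B_{\e,\gamma}(\psi)&=\sigma Q_\gamma(f)+B_\e(\phi)+o(1)\|\psi\|_*^2 .\label{c3}
\end{align}
\end{thm}

\begin{proof}
We have $\|\phi\|_{L^2}\le\e^{1/2}\|\phi\|_\e$, so \eqref{c1} follows from \eqref{fiber}. On a fiber,
\begin{equation}\label{parts}
\int w\zeta J\,dt-2\zeta(p,0)=\int(u_0-u)\,(\chi J\zeta)_t\,dt ,
\end{equation}
and $\int(u-u_0)^2dt\to0$ uniformly in $p$. This gives \eqref{c2}.

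By \eqref{decay}, $\int|w|\,dt\le C$. By approximation, the left side of \eqref{parts} therefore tends to zero uniformly in $p$ for every $\zeta\in C(\overline\Omega)$. With \eqref{bounds} we obtain, uniformly in $p$,
\[
\int w\,(X\cdot\nabla h)\,J\,dt\to-\tfrac{16}3\gamma\,\nabla v_0\cdot\n=-4\gamma\sigma\,\nabla v_0\cdot\n .
\]
Lemma \ref{diag} and \eqref{fiber}, applied to the coefficients of $P_f$ as a polynomial in $(f,Df)$, now yield
\[
B_\e(fw)=\sigma Q(f)-4\gamma\sigma\int_\Gamma(\nabla v_0\cdot\n)f^2+o(1)\|f\|_{H^1}^2 .
\]
The mixed term is $o(1)\|\psi\|_*^2$ by Lemma \ref{mixed}. The form $\iint G\psi\psi$ is bounded on $H^1(\Omega)^*$. By \eqref{c2}, the nonlocal term is thus $\frac{32}3\gamma\int_\Gamma\int_\Gamma Gff+o(1)\|\psi\|_*^2$. Since $\frac{32}3=8\sigma$, this proves \eqref{c3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OK} and of sufficiency in Theorem \ref{main}]
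To an admissible $f$ we associate the test function $fw$. In the mean zero case we use $(f-c_\e(f))w$ instead, where $c_\e(f)=\int_\Omega fw\big/\int_\Omega w$ tends to zero by \eqref{c2}. Let $f$ range over the span of the first $k$ eigenfunctions of $Q_\gamma$. Then \eqref{c1}, \eqref{c3} and the min-max principle give $\limsup\lambda_{\e,\gamma,k}/\e\le\lambda_{\gamma,k}$.

For the reverse inequality, the trace inequality gives $Q_\gamma(f)\ge\frac12\|f\|_{H^1}^2-C\|f\|_{L^2}^2$. By Lemma \ref{coercive} and Theorem \ref{compare},
\[
B_{\e,\gamma}(\psi)+C\e\int_\Omega\psi^2\ge c\|\psi\|_*^2 .
\]
Let $\psi_{\e,j}=f_{\e,j}w+\phi_{\e,j}$, $j\le k$, be the first $k$ eigenfunctions, with $\e\int\psi_{\e,i}\psi_{\e,j}=\sigma\delta_{ij}$. They are bounded in $\|\cdot\|_*$. Pass to a subsequence along which $\lambda_{\e,\gamma,k}/\e$ tends to its lower limit $\lambda$, and $f_{\e,j}\to f_j$ weakly in $H^1$ and strongly in $L^2$. The $f_j$ are orthonormal by \eqref{c1}. They are admissible: the trace condition is weakly closed, and the mean zero condition passes to the limit by \eqref{c2}. By \eqref{c3}, Lemma \ref{coercive} and weak lower semicontinuity,
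\[
Q_\gamma\Big(\sum a_jf_j\Big)\le\lambda\sum a_j^2\quad\text{for all }a\in\R^k .
\]
Hence $\lambda_{\gamma,k}\le\lambda$, which proves (i).

Next insert the test functions of the first paragraph into the eigenvalue equation, and polarize \eqref{c1} and \eqref{c3}. This shows that $f_k$ is an eigenfunction for $\lambda_{\gamma,k}$, and (ii) follows from \eqref{c2}. Part (iii) is immediate from (i).
\end{proof}

\section{The Rate of Convergence for Allen-Cahn}\label{rate_sec}

In this section we prove Theorem \ref{rate}. Thus $h=0$, $\Gamma$ is minimal, $X$ is smooth, and $d_\e\to0$ by Proposition \ref{layer}. Set $\omega=0$ if $\Gamma$ is nondegenerate, and $\omega=d_\e$ otherwise. We write $\|\cdot\|_2$ for the norm of $L^2(\Gamma)$ and $b$ for $b(p,0)$. By \eqref{decay}, contributions from $|t|\ge t_0/2$ are $O(e^{-c/\e})$. They are absorbed by the other error terms, and we omit them.

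\subsection{Expansion of the layer}
For a function $\eta$ on $\overline\Gamma$, put
\[
s=\frac{t-\eta(p)}\e,\qquad\bar u=g(s),\qquad z=\chi\,(u-\bar u).
\]
We choose $\eta$ so that $\int zg'(s)\,dt=0$ on every fiber. This is possible by the implicit function theorem. Indeed, for $\eta=t_\e+\e\alpha$, the function $\e^{-1}\int zg'\,dt$ converges in $C^1_{\rm loc}(d\alpha)$ to $\int g(s+\alpha)g'(s)\,ds$, which has a simple zero at $\alpha=0$. We get $\eta-t_\e=o(\e)$. Also $D\eta\to0$ uniformly, because $\e Du\to0$ uniformly. Proposition \ref{layer} shows that $z$ and
\[
m(p):=\e+|\eta|+|D\eta|+[z]
\]
tend to zero uniformly. Differentiating the orthogonality condition gives
\begin{equation}\label{Dorth}
\int g'Dz\,dt=\e^{-1}D\eta\int g''z\,dt=O(|D\eta|\,[z]).
\end{equation}

Define $a(p)$ by $\int\e u_t^2\,dt=\sigma+a$. Insert $u=\bar u+z$ and $t=\eta+\e s$, and use \eqref{Dorth}, $\int sg'^2\,ds=0$ and $\int(g'z_t+\e^{-1}W'(g)z)\,dt=0$. We find $|a|+\mathcal T\le Cm$ and
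\begin{equation}\label{moments}
\begin{gathered}
\int\e tu_t^2\,dt=\sigma\eta+O(m^2),\qquad\int\e u_tDu\,dt=-\sigma D\eta+O(m^2),\\
\int e_\e\,dt=\sigma+O(m^2),\qquad\int te_\e\,dt=\sigma\eta+O(m^2),\qquad\int t^2e_\e\,dt=O(m^2).
\end{gathered}
\end{equation}

\begin{lemma}\label{three}
For all $f\in H^1(\Gamma)$,
\begin{gather}
\|[z]\|_2\le C\e\sup_\Gamma|b|+o(\|m\|_2),\label{zest}\\
|Q(\eta,f)|+\Big|\int_\Gamma af\Big|\le C\int_\Gamma m^2(|f|+|Df|).\label{weak}
\end{gather}
The constants depend only on bounds for $\Gamma$ and $X$.
\end{lemma}

\begin{proof}
In the coordinates $(p,t)$, the vector $\p_t$ has length one and the mixed part of the metric is $tb+O(t^2)$. By minimality $J=1+O(t^2)$. Therefore
\begin{equation}\label{metric}
J\,\nabla v\cdot\nabla z=v_tz_t+Dv\cdot Dz-tb\cdot(v_tDz+z_tDv)+O\big(t^2|\nabla v||\nabla z|+|t||Dv||Dz|\big).
\end{equation}
Testing \eqref{EL} with $z$ gives
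\[
B_\e(z)+o(\|z\|_\e^2)=-\int_\Omega\big(\e\nabla\bar u\cdot\nabla z+\e^{-1}W'(\bar u)z\big).
\]
By \eqref{metric}, the contribution of one fiber to the right side is
\[
\int g'\,(D\eta+\eta b+\e sb)\cdot Dz\,dt+O(m^2[z]).
\]
By \eqref{Dorth} this is $O((\e|b|+m^2)[z])$. Lemma \ref{coercive}, with $\tilde w=g'(s)/\e$, now gives \eqref{zest}.

Next take $Y=fX$ in \eqref{first}. By \eqref{unit}, \eqref{divX} and \eqref{metric}, the integrand on the left, multiplied by $J$, is
\begin{equation}\label{integrand}
f\,te_\e\,\big(\dv_\Gamma b-|b|^2-|A_\Gamma|^2\big)-\e u_t\,(Du-tbu_t)\cdot(Df+fb),
\end{equation}
up to an error $O\big((|f|+|Df|)(t^2e_\e+\e|Du|^2)\big)$. By \eqref{moments}, its integral over a fiber is
\[
\sigma\big(Df\cdot D\eta-|A_\Gamma|^2f\eta+\dv_\Gamma(f\eta b)\big)+O\big(m^2(|f|+|Df|)\big).
\]
Integration over $\Gamma$ gives the bound for $Q(\eta,f)$.

Finally take $Y=ftX$. The integrand is now $t$ times \eqref{integrand}, plus $f(e_\e-\e u_t^2)$, up to an error of the same form. Its integral over a fiber is $-af+O(m^2(|f|+|Df|))$. This completes the proof of \eqref{weak}.
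\end{proof}

\begin{lemma}\label{quant}
We have $\|m\|_2\le C(\e+\omega)$. If $P$ is a smooth field of quadratic forms supported in the tube, then
\[
\Big|\int\e P(\nabla u)J\,dt-\sigma P(\n)\Big|\le C_P\,m,\qquad\Big|\int_\Omega\e P(\nabla u)-\sigma\int_\Gamma P(\n)\Big|\le C_P(\e^2+\omega).
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the $L^2$ projection onto the kernel of $Q$. At the zero of $u$ on a fiber we have $|g(s)|=|z|\le C[z]$, so $|\eta|\le Cd_\e+C\e[z]$. In both the degenerate and the nondegenerate case,
\[
\|\Pi\eta\|_2\le C\omega+C\e\|m\|_2 .
\]
By \eqref{weak} and the Fredholm alternative, $\|\eta\|_{H^1}\le C\|\Pi\eta\|_2+o(\|m\|_2)$. With \eqref{zest}, this proves that $\|m\|_2\le C(\e+\omega)$. It follows that $\|m\|_2^2+\|\Pi\eta\|_2\le C(\e^2+\omega)$.

Taylor's formula and \eqref{moments} give a smooth function $c_1$ and a smooth tangent field $c_2$ on $\overline\Gamma$ such that
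\[
\int\e P(\nabla u)J\,dt=\sigma P(\n)+aP(\n)+c_1\eta+c_2\cdot D\eta+O(m^2).
\]
This implies the pointwise bound. By \eqref{weak}, $\int_\Gamma aP(\n)=O(\|m\|_2^2)$. Solving a Robin problem with smooth data, we find $f\in C^\infty(\overline\Gamma)$ such that $Q(\zeta,f)=\int_\Gamma(c_1\zeta+c_2\cdot D\zeta)$ whenever $\Pi\zeta=0$. Then, by \eqref{weak} again,
\[
\int_\Gamma(c_1\eta+c_2\cdot D\eta)=Q(\eta,f)+O(\|\Pi\eta\|_2)=O(\e^2+\omega).\qedhere
\]
\end{proof}

\subsection{The eigenvalue estimate and its optimality}

\begin{proof}[Proof of Theorem \ref{rate}]
Let $V\subset C^\infty(\overline\Gamma)$ be the eigenspace of $\lambda_k$, and put $\mathcal R(\psi)=B_\e(\psi)-\lambda_k\e\int_\Omega\psi^2$. For $\varphi\in V$ with $\|\varphi\|_2\le2$ and all $\psi\in H^1(\Omega)$, we have
\begin{equation}\label{residual}
|\mathcal R(\varphi w)|\le C(\e^2+\omega),\qquad|\mathcal R(\varphi w,\psi)|\le C(\e+\omega)\|\psi\|_* .
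\end{equation}
The first bound follows from Lemma \ref{diag} and the integral estimate of Lemma \ref{quant}. For the second, write $\psi=fw+\phi$. To treat $fw$, polarize Lemma \ref{diag} and use the pointwise estimate of Lemma \ref{quant}; the leading term $Q(\varphi,f)-\lambda_k\int_\Gamma\varphi f$ vanishes. To treat $\phi$, use Lemma \ref{mixed}, the bound $\mathcal T\le Cm$, and $|\e\int\varphi w\phi|\le C\e\|\phi\|_\e$.

Let $\mu=\lambda_{\e,k}/\e-\lambda_k$, which tends to zero. Let $\psi$ be a corresponding eigenfunction with $\e\int\psi^2=\sigma$, so that
\begin{equation}\label{eig}
\mathcal R(\psi,\tilde\psi)=\mu\,\e\int_\Omega\psi\tilde\psi\quad\text{for all }\tilde\psi\in H^1(\Omega).
\end{equation}
Let $\mathcal V$ be the space of functions whose component $f$ in \eqref{split} is $L^2$-orthogonal to $V$. Write $\psi=\varphi w+\psi'$, with $\varphi\in V$ and $\psi'\in\mathcal V$. The proof of Theorem \ref{OK} shows that $\|\varphi\|_2\to1$.

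By Theorem \ref{compare}, $\mathcal R$ differs by $o(1)\|\cdot\|_*^2$ from the form $\sigma(Q(f)-\lambda_k\|f\|_2^2)+B_\e(\phi)$. On $(\mathcal V,\|\cdot\|_*)$ this form has a uniformly bounded inverse, by Lemma \ref{coercive} and the Fredholm alternative. Hence so does $\mathcal R$. Testing \eqref{eig} on $\mathcal V$ and using \eqref{residual}, we get $\|\psi'\|_*\le C(\e+\omega+|\mu|)$. Testing it with $\varphi w$ then gives
\[
(\sigma+o(1))|\mu|\le C(\e^2+\omega)+C(\e+\omega)(\e+\omega+|\mu|).
\]
Thus $|\mu|\le C(\e^2+\omega)$, which proves both estimates.

\smallskip
For the example, let $0<\kappa<1$ and
\[
\Omega=\{x_1^2+\kappa x_2^2+x_2^4<1\}\subset\R^2,\qquad\Gamma=(-1,1)\times\{0\}.
\]
Then $Q(f)=\int_{-1}^1f'^2-\kappa(f(1)^2+f(-1)^2)$, which is nondegenerate. Let $u$ minimize $E_\e$ among functions odd in $x_2$, chosen so that $u\ge0$ for $x_2>0$. It is a critical point of $E_\e$. Comparison with $g(x_2/\e)$ gives $u\to\operatorname{sign}x_2$ and \eqref{energy}. By Proposition \ref{layer}, $d_\e=0$.

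Let $l(x_2)=(1-\kappa x_2^2-x_2^4)^{1/2}$, and take for $X_0$ the unit field along $(x_1l'/l,\,1)$. Then $|b|\le\kappa$ on $\Gamma$, and $\eta=0$ by symmetry. By \eqref{zest},
\[
\|[z]\|_2\le(C\kappa+o(1))\e,\qquad\|m\|_2\le C\e .
\]
Here and below $C$ is independent of $\kappa$, and $\e$ is small depending on $\kappa$.

Take $k=1$, and let $f$ be the first eigenfunction of $Q$, with $f(0)=1$. Let $\pi(p,t)$ be the coefficient of $u_t^2$ in $J\big(P_f(\nabla u)-\lambda_1f^2w^2\big)$, viewed as a quadratic form in $(u_t,Du)$. We insert $u=g(t/\e)+z$ in Lemma \ref{diag} and use $\int g'Dz\,dt=0$. This gives
\[
\mathcal R(fw)=\int_\Gamma(\sigma+a)\,\pi(\cdot,0)+\frac{\e^2}2\int_\R s^2g'^2\int_\Gamma\pi_{tt}(\cdot,0)+O\big(\e\|[z]\|_2+\|[z]\|_2^2+\e^3\big).
\]
By Lemma \ref{diag}, $\int_\Gamma\pi(\cdot,0)=0$. By \eqref{weak}, $|\int_\Gamma a\,\pi(\cdot,0)|\le C\e^2\|\pi(\cdot,0)\|_{C^1}$.

As $\kappa\to0$, the function $\pi$ converges smoothly to its value for $\kappa=0$. In that case $f=1$, $\lambda_1=0$ and $X=(-2x_1x_2^3,1)+O(x_2^6)$, so the definition of $M$ gives $\pi=-6t^2+O(t^3)$. Therefore
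\[
\limsup_{\kappa\to0}\ \limsup_{\e\to0}\ \e^{-2}\mathcal R(fw)\le-12\int_\R s^2g'^2<0 .
\]
For a fixed small $\kappa$, Rayleigh's principle gives $\lambda_{\e,1}/\e\le\lambda_1-c\e^2$.
\end{proof}

\section{Necessity of the Energy Condition}\label{nec_sec}

We now show that excess energy produces too many small eigenvalues. Let $u=u_\e$ be any critical points of $E_\e$ with bounded energies. Put $d=N-1$ and $c_d=(2\pi)^{-d}\omega_d$.

We use the following facts from \cite[Theorem 1]{HT} and, up to the boundary, from the main theorem of \cite{LPS}. Along a subsequence, $e_\e\,dx$ and $\e|\nabla u|^2dx$ both converge on $\overline\Omega$ to
\[
\mu=\sigma\theta\,\HH^d\lfloor\Sigma,
\]
where $\Sigma\subset\overline\Omega$ is $d$-rectifiable and $\theta$ takes positive integer values. The varifolds with weight $e_\e\,dx$ and planes $\nabla u^\perp$ converge to the rectifiable varifold with weight $\mu$. The set $\Sigma$ contains, up to a null set, the jump set $\Gamma$ of $u_0=\lim u$. Finally, $\frac\e2|\nabla u|^2-\e^{-1}W(u)\to0$ in $L^1_{\rm loc}(\Omega)$.

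\begin{prop}[A Weyl lower bound]\label{weyl}
Along such a subsequence,
\[
\liminf_{\Lambda\to\infty}\Lambda^{-d/2}\liminf_{\e\to0}\#\{k:\lambda_{\e,k}<\e\Lambda\}\ge c_d\Big(\int_{\Sigma\cap\Omega}\min(\theta,2)\,d\HH^d+\HH^d(\Sigma\cap\p\Omega)\Big).
\]
\end{prop}

The proof uses Dirichlet bracketing for rectifiable measures.

\begin{lemma}\label{bracket}
Let $\mu'=\rho\,\HH^d\lfloor\Sigma'$ be a finite measure, where $\Sigma'\subset\R^N$ is rectifiable of finite measure and $\rho>0$. For an open set $O$, let $n(\Lambda)$ be the supremum of the dimensions of subspaces of $C_c^1(O)$ whose nonzero elements satisfy $\int|\nabla f|^2d\mu'<\Lambda\int f^2d\mu'$. Then
\[
\liminf_{\Lambda\to\infty}\Lambda^{-d/2}n(\Lambda)\ge c_d\HH^d(\Sigma'\cap O).
\]
\end{lemma}

\begin{proof}
Fix $\delta>0$. Up to a set of measure $\delta$, $\Sigma'\cap O$ is a finite disjoint union of compact sets $K$ with two properties. After a rotation, $K$ lies on a $C^1$ graph $x_N=F(x')$ with $|\nabla F|\le\delta$. Also, $\rho$ is constant on $K$ up to a factor $1\pm\delta$. It suffices to treat one such $K$, using functions supported near it. Let $K'$ be its projection to $\R^d$.

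By Weyl's law for the cube, there are $L>0$ and a space $V\subset C_c^\infty((0,1)^d)$, of finite dimension at least $(1-\delta)c_dL^{d/2}$, on which $\int|\nabla v|^2\le L\int v^2$. Tile $\R^d$ by cubes $q$ of side $r$, with corners $x_q$, and keep those that meet $K'$. There are at least $|K'|r^{-d}$ of them. Let $\hat q=\{x'\in q,\ |x_N-F(x')|<r\}$. Since $K$ is compact,
\[
\sum_q\big(|q\setminus K'|+\mu'(\hat q\setminus K)\big)\to0\quad\text{as }r\to0 .
\]
So for any fixed $\delta'>0$, all but $o(r^{-d})$ of the summands are at most $\delta'r^d$. On each of these cubes consider the functions
\[
f=v\Big(\frac{x'-x_q}r\Big)\,\zeta\Big(\frac{x_N-F(x')}r\Big),\qquad v\in V,
\]
where $\zeta\in C_c^\infty(-1,1)$ equals $1$ near $0$. If $\delta'$ is small, they satisfy $\int|\nabla f|^2d\mu'\le(1+C\delta)Lr^{-2}\int f^2d\mu'$. Different cubes give disjoint supports. Choose $r$ by $(1+2C\delta)Lr^{-2}=\Lambda$, and let $\Lambda\to\infty$ and then $\delta\to0$.
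\end{proof}

\begin{proof}[Proof of Proposition \ref{weyl}]
Choose a unit vector $\mathbf e$ with $\mathbf e\cdot\n_\Sigma\ne0$ a.e.\ on $\Sigma$. By Fubini's theorem almost every direction will do. The function $\p_{\mathbf e}u$ solves the linearized equation. Testing that equation with $f^2(\p_{\mathbf e}u)_\pm$ gives
\begin{equation}\label{pm}
B_\e\big(f(\p_{\mathbf e}u)_\pm\big)=\int_\Omega\e(\p_{\mathbf e}u)_\pm^2|\nabla f|^2,\qquad f\in C_c^1(\Omega).
\end{equation}
Functions with opposite signs in \eqref{pm} are orthogonal both for $B_\e$ and in $L^2$.

It is enough to bound the count along every further subsequence for which $\e(\p_{\mathbf e}u)_\pm^2\,dx$ converge in $\Omega$, provided that the bound does not depend on that subsequence. We arrange this by identifying the two limits $\mu_\pm$. By varifold convergence,
\[
\mu_++\mu_-=(\mathbf e\cdot\n_\Sigma)^2\mu .
\]
Let $\Phi'=\sqrt{2W}$, and let $\alpha_\e=|\p_{\mathbf e}u|/|\nabla u|$, with $\alpha_\e=0$ where $\nabla u=0$. The vanishing of the discrepancy gives
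\[
\e\,\p_{\mathbf e}u\,|\p_{\mathbf e}u|-\alpha_\e\,\p_{\mathbf e}\Phi(u)\to0\quad\text{in }L^1_{\rm loc}(\Omega).
\]
Moreover $\p_{\mathbf e}\Phi(u)\,dx\rightharpoonup\sigma(\mathbf e\cdot\n)\HH^d\lfloor\Gamma$. For a continuous function $\alpha$, varifold convergence gives
\[
\limsup_{\e\to0}\int_\Omega|\alpha_\e-\alpha|\,|\nabla\Phi(u)|\le\int\big||\mathbf e\cdot\n_\Sigma|-\alpha\big|\,d\mu,
\]
and the right side can be made arbitrarily small. Hence $\mu_+-\mu_-=\sigma|\mathbf e\cdot\n|(\mathbf e\cdot\n)\HH^d\lfloor\Gamma$, and in $\Omega$
\[
\mu_\pm=\frac\sigma2(\mathbf e\cdot\n_\Sigma)^2\big(\theta\pm\mathbf 1_\Gamma\operatorname{sign}(\mathbf e\cdot\n)\big)\,\HH^d\lfloor\Sigma .
\]
In particular no further subsequence is needed. At almost every point of $\Sigma\cap\Omega$ at least one of these two densities is positive, and both are positive where $\theta\ge2$.

Let $O_s=\{x\in\Omega:\dist(x,\p\Omega)>s\}$, and apply Lemma \ref{bracket} to $\mu_\pm$ in $O_s$. The strict inequalities on the resulting finite dimensional spaces persist for small $\e$. By \eqref{pm}, we obtain a space of functions supported in $O_s$ on which $B_\e(\psi)<\e\Lambda\int\psi^2$. Its dimension is at least
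\[
\Big(c_d\int_{\Sigma\cap O_s}\min(\theta,2)\,d\HH^d-o(1)\Big)\Lambda^{d/2}\quad\text{as }\Lambda\to\infty .
\]

Near $\p\Omega$ we use the test functions $f|\nabla u|$ of Sternberg and Zumbrun \cite{SZ}. For $f\in C^1(\overline\Omega)$,
\[
B_\e(f|\nabla u|)\le\sum_iB_\e(f\p_iu)=\int_\Omega\e|\nabla u|^2|\nabla f|^2-\int_{\p\Omega}\e f^2A_{\p\Omega}(\nabla u,\nabla u).
\]
Use \eqref{first} with $Y=f^2\nu$, where $\nu$ is extended smoothly. It bounds the boundary term by $C\int_\Omega e_\e(f^2+|f||\nabla f|)$. So if $\int|\nabla f|^2d\mu<\Lambda\int f^2d\mu$ on a finite dimensional space, then for small $\e$ the functions $\psi=f|\nabla u|$ satisfy
\[
B_\e(\psi)<\e\big(\Lambda+C\Lambda^{1/2}+C\big)\int_\Omega\psi^2 .
\]
Apply Lemma \ref{bracket} to $\mu$ in $\{x\in\R^N:\dist(x,\p\Omega)<s\}$. This supplies $(c_d\HH^d(\Sigma\cap\p\Omega)-o(1))\Lambda^{d/2}$ further dimensions, with supports disjoint from $O_s$. We conclude by the min-max principle, letting $s\to0$.
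\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
If \eqref{energy} fails, the $\Gamma$-liminf inequality lets us choose the subsequence so that $\mu(\overline\Omega)>\sigma\HH^d(\Gamma)$. Then either $\HH^d(\Sigma\setminus\Gamma)>0$, or $\theta\ge2$ on a subset of $\Gamma$ of positive measure. In both cases the right side in Proposition \ref{weyl} equals $\beta c_d\HH^d(\Gamma)$ for some $\beta>1$.

On the other hand, Weyl's law on $\overline\Gamma$ gives $k\sim c_d\HH^d(\Gamma)\lambda_k^{d/2}$. Choose $\vartheta<1$ with $\beta\vartheta^{d/2}>1$. For each large $k$ and all small $\e$, at least $k$ eigenvalues of $B_\e$ lie below $\e\vartheta\lambda_k$. Hence $\limsup_{\e\to0}\lambda_{\e,k}/\e\le\vartheta\lambda_k<\lambda_k$.
\end{proof}

\begin{rem}\label{saddle}
Without regularity of $\Gamma$, condition \eqref{energy} does not even keep $\lambda_{\e,1}/\e$ bounded. The saddle solutions of \cite{DFP} suggest the following example. In the unit disc, minimize $E_\e$ among functions odd in both variables, taking $u\ge0$ in the first quadrant. Comparison with $g(x_1/\e)g(x_2/\e)$ shows that \eqref{energy} holds, with $\Gamma$ the union of two diameters. Any limit $U$ of $u(\e y)$ is an entire solution with $U(0)=0$ and $\nabla U(0)=0$. Bounded stable solutions in the plane are one-dimensional \cite{GG,AC}. So if $U$ were stable it would vanish identically, and the zero solution is unstable. Thus $U$ is unstable, and $\limsup_{\e\to0}\e\lambda_{\e,1}<0$.
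\end{rem}

\end{document}
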